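\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\RP{\mathbb{RP}}
\def\PM{\mathbb PM}
\def\e{\varepsilon}
\def\ev{\operatorname{ev}}
\def\Hom{\operatorname{Hom}}

\newtheorem*{mq}{Main Question}
\newtheorem*{mt}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{question}[prop]{Question}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[prop]{Remarks}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Zoll path geometries]{Zoll path geometries with geodesics of unbounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Wadsley, if all geodesics of a closed Riemannian manifold are closed, then their lengths are bounded. We prove that this fails for path geometries, that is, for general reversible second order equations. For $n\ge5$, the family of great circles of $S^n$ has arbitrarily $C^\infty$-small perturbations in which every geodesic is an embedded circle and the lengths of the geodesics are unbounded.

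We also show that
\begin{enumerate}
\item every tame Zoll path geometry of dimension at least $9$ has such perturbations;
\item if closed geodesics are allowed to intersect themselves, then examples exist in every dimension $n\ge3$, which is the optimal range.
\end{enumerate}
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Throughout the paper $M$ is a closed connected manifold of dimension $n\ge2$, and all objects are $C^\infty$. Denote by $\pi\colon\PM\to M$ the bundle of tangent lines of $M$. A {\it path geometry} on $M$ is a line field $E$ on $\PM$ such that
\begin{equation}\label{eq_path}
d\pi(E_\ell)=\ell\qquad\text{for all }\ell\in\PM.
\end{equation}
The leaves of $E$ project to immersed curves in $M$, which are called {\it geodesics}. Exactly one geodesic is tangent to each line $\ell\in\PM$. Riemannian metrics, reversible Finsler metrics, affine connections and reversible sprays all define path geometries. We equip the set of path geometries with the $C^\infty$ topology of line fields.

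We call a path geometry {\it periodic} if all leaves of $E$ are circles. We call it {\it Zoll} if, in addition, $\pi$ is injective on every leaf, so that every geodesic is an embedded circle. A Zoll path geometry is {\it tame} if the leaves of $E$ are the fibers of a smooth circle bundle
$$
\nu\colon\PM\to N.
$$
In this case the {\it space of geodesics} $N$ is a closed connected manifold of dimension $2n-2$. The terms Zoll and tame follow LeBrun and Mason~\cite{LM}, who consider affine connections.

The {\it length} of a closed geodesic is the length of the projection of its leaf, measured in an auxiliary Riemannian metric. Boundedness of the lengths does not depend on this metric.

\begin{mq}
Are the lengths of the geodesics of a periodic path geometry bounded? Is this true at least for Zoll path geometries?
\end{mq}

We answer both parts in the negative.

\subsection{}
The answer is known to be positive in two situations. The first is that of metrics. Wadsley~\cite{W} proved that a foliation of a closed manifold by closed geodesics of a Riemannian metric has leaves of bounded length. This applies to the orbits of a geodesic flow, and it is a basic tool in the study of manifolds all of whose geodesics are closed~\cite{B}.

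The second is that of surfaces. Here $\PM$ is a closed $3$-manifold, and Epstein~\cite{E1} proved that every foliation of a closed $3$-manifold by circles has leaves of bounded length. Starting from this, LeBrun and Mason~\cite{LM} showed that every Zoll affine connection on a closed surface is tame. The resulting double fibration $M\leftarrow\PM\to N$ is the input for their twistor construction.

In higher dimensions tameness appears as a hypothesis in~\cite{LM}; see also~\cite{McK}. It can fail for a mild reason. For example, the round lens space $S^3/\Z_3$ is Zoll, and some of its geodesics are three times shorter than the others. The Main Question asks whether a more serious failure is possible. To our knowledge, no periodic path geometry on a closed manifold with geodesics of unbounded length was previously known.

\subsection{Foliations by circles}
The leaves of a circle foliation of a closed manifold have bounded length if and only if the leaf space is Hausdorff, and if and only if all holonomy groups are finite~\cite{E2}. The periodic orbit conjecture asserted that these conditions always hold. Sullivan~\cite{S} disproved it in dimension $5$, and his paper also contains a real analytic example due to Thurston. Epstein and Vogt~\cite{EV} found a counterexample in dimension~$4$.

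The Main Question is the periodic orbit conjecture for the foliations that satisfy~\eqref{eq_path}. A counterexample has to supply a closed curve through every point of $M$ in every direction. In the Zoll case, all curves of this $(2n-2)$-parameter family have to be embedded.

\subsection{Statements of results}
By the {\it standard} path geometry on $S^n$ or $\RP^n$ we mean that of the round metric. We begin with periodic path geometries. Fix a smooth probability measure on $\PM$.

\begin{theorem}\label{TA}
Let $E_0$ be a tame Zoll path geometry of dimension $n\ge4$, or the standard path geometry on $S^3$ or $\RP^3$. Then every neighborhood of $E_0$ contains a periodic path geometry whose geodesics have unbounded length.

Moreover, given $\eta>0$, it can be chosen so that the lines $\ell\in\PM$ whose geodesics have length at most $1/\eta$ form a set of measure less than $\eta$.
\end{theorem}

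In high dimensions the geodesics can be kept embedded.

\begin{theorem}\label{TB}
Let $E_0$ be a tame Zoll path geometry of dimension $n\ge9$. Then every neighborhood of $E_0$ contains a Zoll path geometry whose geodesics have unbounded length.
\end{theorem}

For spheres and real projective spaces an explicit construction gives a better range.

\begin{mt}
Let $n\ge5$ and let $M$ be $S^n$ or $\RP^n$. Then every neighborhood of the standard path geometry contains a Zoll path geometry whose geodesics have unbounded length.
\end{mt}

Together with the results of Epstein quoted above, these theorems give the following.

\begin{cor}
The first part of the Main Question has a positive answer for all closed $n$-manifolds if and only if $n=2$. For every $n\ge5$ there is a Zoll path geometry on $S^n$ whose space of geodesics is not Hausdorff and which has a leaf with infinite holonomy.
\end{cor}

Our methods leave two cases open.

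\begin{question}
Do the geodesics of a Zoll path geometry of dimension $3$ or $4$ have bounded length?
\end{question}

\begin{question}\label{q_affine}
Do the geodesics of a periodic path geometry have bounded length if it is defined by an affine connection?
\end{question}

\begin{remarks}
\begin{enumerate}
\item[]
\item Our construction does not produce equations that are quadratic in the velocity, so it does not settle Question~\ref{q_affine}. It shows that a positive answer would have to use more than the fact that the geodesic equation is reversible and of second order.
\item Theorems~\ref{TA} and~\ref{TB} apply to all compact rank one symmetric spaces, and to all Zoll metrics, of the stated dimensions.
\end{enumerate}
\end{remarks}

\subsection{Related work}
The long closed orbits in our examples come from Thurston's example~\cite{S}, which we recall in Section~\ref{section_foliation}. Our contribution is to place it inside a geodesic foliation, to restore condition~\eqref{eq_path}, and to keep all geodesics embedded.

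The closest earlier result is due to Mounoud and Suhr~\cite{MS}. They showed that a foliation by closed geodesics of a pseudo-Riemannian metric can have leaves of unbounded length. Their examples prescribe one closed geodesic through each point, and the remaining geodesics are not required to close. For the periodic orbit conjecture in other classes of foliations, see~\cite{EMS,C}.

\section{Preliminaries from foliation theory}\label{section_foliation}

\subsection{Bundles}\label{section_bundles}
We will use the following standard facts.
\begin{enumerate}
\item An oriented smooth circle bundle is isomorphic to a principal circle bundle, and it is determined up to isomorphism by its Euler class.
\item Let $\partial\colon\pi_2(N)\to\pi_1(S^1)\cong\Z$ be the connecting homomorphism of a circle bundle over $N$. Then the pullback of the bundle by $\sigma\colon S^2\to N$ has Euler number $\pm\partial[\sigma]$.
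\item A real vector bundle of rank at least $3$ over $S^2$ is trivial if and only if its Stiefel--Whitney class $w_2$ vanishes. Over $S^2$ the class $w_2$ is additive under direct sums, and for a plane bundle it is the Euler number modulo $2$.
\end{enumerate}

\subsection{Thurston's vector fields}
Fix an integer $m\ge1$. Let $Q_m$ be a principal $\R/\Z$-bundle over $\T^2=\R^2/\Z^2$ with a connection form $\alpha$ such that
$$
d\alpha=m\,dx_1\wedge dx_2.
$$
Every orientable circle bundle over $\T^2$ with Euler number $\pm m$ is isomorphic to $Q_m$ as a smooth fiber bundle. Let $Z$ be the generator of the circle action, so that $\alpha(Z)=1$. Let $H_1$ and $H_2$ be the horizontal lifts of $\partial/\partial x_1$ and $\partial/\partial x_2$.

Let $\theta$ be the coordinate on $S^1=\R/2\pi\Z$. For $\e\ge0$ define a vector field on $Q_m\times S^1$ by
\begin{equation}\label{eq_thurston}
V_\e=Z+\e(\cos\theta\,H_1+\sin\theta\,H_2)+\frac{m\e^2}{2}\frac{\partial}{\partial\theta}.
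\end{equation}
The orbits of $V_0$ are the fibers of the bundle $Q_m\times S^1\to\T^2\times S^1$.

\begin{prop}[Thurston, see~\cite{S}]\label{prop_thurston}
For $\e>0$ every orbit of $V_\e$ is periodic, with minimal period $T_\e=4\pi/(m\e^2)$.
\end{prop}

\begin{proof}
Pull $Q_m$ back to $\R^2$. There $\alpha-mx_1dx_2$ is a flat connection form. Hence we can identify the pullback with $\R^2\times\R/\Z$ so that $\alpha=dz+mx_1dx_2$. The lift of $V_\e$ is given by the equations
$$
\dot\theta=\frac{m\e^2}{2},\qquad \dot x=\e(\cos\theta,\sin\theta),\qquad \dot z=1-mx_1\dot x_2.
$$
The coordinate $\theta$ first returns to its initial value at time $T_\e$. Along an orbit we have $x=x^0+r(\sin\theta,-\cos\theta)$, where $x^0$ is constant and $r=2/(m\e)$. Thus $x$ also returns at time $T_\e$. During this time $z$ changes by
$$
T_\e-m\oint x_1dx_2=\frac{4\pi}{m\e^2}-m\pi r^2=0. \qedhere
$$
\end{proof}

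\section{Preliminaries from path geometry}

\subsection{Straightening a line field}
Condition~\eqref{eq_path} is not open. However, it becomes open if we allow a change of coordinates in the fibers of $\pi$. Such a change does not move the projected curves.

\begin{prop}\label{prop_straight}
Let $E_0$ be a path geometry. Let $F_\delta$, $\delta\ge0$, be a smooth family of line fields on $\PM$ with $F_0=E_0$. Then for small $\delta$ there are diffeomorphisms $\Phi_\delta$ of $\PM$ such that
\begin{enumerate}
\item $\pi\circ\Phi_\delta=\pi$;
\item $E_\delta=(\Phi_\delta)_*F_\delta$ is a path geometry;
\item $\Phi_\delta\to id$ and $E_\delta\to E_0$ in the $C^\infty$ topology as $\delta\to0$.
\end{enumerate}
In particular, the geodesics of $E_\delta$ are the projections of the leaves of $F_\delta$.
\end{prop}

\begin{proof}
The differential $d\pi$ is injective on every line of $E_0$. Since $\PM$ is compact, the same holds for $F_\delta$ when $\delta$ is small. Hence we can define
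$$
\Phi_\delta(\ell)=d\pi\big((F_\delta)_\ell\big).
$$
This is a line in $T_{\pi(\ell)}M$, which gives (1). The map $\Phi_\delta$ depends smoothly on $\delta$, and $\Phi_0=id$ by~\eqref{eq_path}. Therefore $\Phi_\delta$ is a diffeomorphism for small $\delta$, and (3) holds. Finally, by (1),
$$
d\pi\big((E_\delta)_{\Phi_\delta(\ell)}\big)=d(\pi\circ\Phi_\delta)\big((F_\delta)_\ell\big)=d\pi\big((F_\delta)_\ell\big)=\Phi_\delta(\ell).
$$
This is condition~\eqref{eq_path} for $E_\delta$.
\end{proof}

\subsection{Families of geodesics}
Let $E_0$ be a tame Zoll path geometry with circle bundle $\nu\colon\PM\to N$. We regard a smooth map $f\colon A\to N$ as a family of geodesics. It comes with a circle bundle over $A$ and an evaluation map:
$$
f^*\PM=\{(x,\ell)\in A\times\PM: f(x)=\nu(\ell)\},\qquad \ev_f(x,\ell)=\pi(\ell).
$$
We call the family $f$ {\it disjoint} if $\ev_f\colon f^*\PM\to M$ is an injective immersion. The restriction of a disjoint family to a submanifold of $A$ is disjoint.

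\begin{lemma}\label{lemma_disjoint}
A family $f\colon A\to N$ is disjoint if and only if the following two conditions hold:
\begin{enumerate}
\item for $x\ne x'$ the geodesics $f(x)$ and $f(x')$ have no common point;
\item for every non-zero $\xi\in TA$ the vector $df(\xi)$ does not belong to $d\nu(\ker d\pi)$.
\end{enumerate}
In particular, a disjoint family is an injective immersion into $N$.
\end{lemma}

\begin{proof}
Since $E_0$ is Zoll, $\ev_f$ is injective on each fiber. Hence $\ev_f$ is injective if and only if (1) holds.

The kernel of $d\ev_f$ consists of the pairs $(\xi,\zeta)$ with $df(\xi)=d\nu(\zeta)$ and $d\pi(\zeta)=0$. If $\xi=0$, then $\zeta$ lies in $E_0\cap\ker d\pi$, so $\zeta=0$. Hence $\ev_f$ is an immersion if and only if (2) holds.
\end{proof}

\section{Tubes of geodesics}

{\bfseries Standing assumption:} {\it $E_0$ is a tame Zoll path geometry of dimension $n\ge3$. We put $D=\T^2\times S^1$ and $k=2n-5\ge1$, so that $\dim N=\dim D+k$.}

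\subsection{Definition}
A {\it tube} is an open embedding $j\colon D\times\R^k\to N$ such that the bundle $j^*\PM$ is isomorphic to
$$
Q_m\times S^1\times\R^k\to\T^2\times S^1\times\R^k
$$
for some $m\ge1$. A tube is {\it simple} if its {\it core} $j|_{D\times\{0\}}$ is a disjoint family.

If $g$ is a diffeomorphism of $N$ isotopic to the identity and $j$ is a tube, then $g\circ j$ is a tube. Indeed, homotopic maps induce isomorphic bundles.

\subsection{Tubes around spheres}

\begin{lemma}\label{lemma_sphere}
Let $i\colon S^2\times\R^2\times\R^{k-1}\to N$ be an open embedding such that $i^*\PM$ has non-zero Euler number over $S^2$. Then there is a tube in $N$. If the restriction of $i$ to $S^2\times\R^2\times\{0\}$ is disjoint, then there is a simple tube.
\end{lemma}

\begin{proof}
Identify $S^2\times\R$ with $\R^3\setminus\{0\}$. Take a smooth solid torus in $\R^3$ that contains $0$ in its interior. Its boundary is a two-sided torus in $S^2\times\R$, and the projection of this torus to $S^2$ has degree $\pm1$. Multiplying a tubular neighborhood of the torus by $\R$, we obtain an open embedding
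$$
h\colon\T^2\times\R^2\to S^2\times\R^2.
$$
The bundle $i^*\PM$ is orientable because its base is simply connected. Its pullback by $h\times id$ has Euler number $\pm m\ne0$ over $\T^2$. Hence this pullback is isomorphic to $Q_m\times\R^2\times\R^{k-1}$.

Write $y\in\R^k$ as $y=(y_1,y')$ with $y'\in\R^{k-1}$. Using polar coordinates on $\R^2\setminus\{0\}$, define
$$
j(x,\theta,y)=i\big(h(x,e^{y_1}\cos\theta,e^{y_1}\sin\theta),\,y'\big).
$$
Then $j$ is a tube. Its core is the restriction of $i$ to a submanifold of $S^2\times\R^2\times\{0\}$, which proves the last statement.
\end{proof}

\subsection{Perturbation in a tube}

\begin{prop}\label{prop_tube}
Let $j$ be a tube. Then for small $\delta>0$ there are periodic path geometries $E_\delta$, each with geodesics of unbounded length, such that $E_\delta\to E_0$ as $\delta\to0$. If $j$ is simple, then they can be chosen to be Zoll.
\end{prop}

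\begin{proof}
Identify the open set $\nu^{-1}(j(D\times\R^k))\subset\PM$ with $Q_m\times S^1\times\R^k$. On this set $E_0$ is spanned by $Z$. For $y\in\R^k$ consider the compact {\it slice}
$$
\Sigma_y=Q_m\times S^1\times\{y\}.
$$
Fix $R>0$ and a smooth function $\beta\colon\R^k\to[0,1]$ which is positive exactly on the ball $|y|<R$. Let $Y_\delta$ be the vector field that is tangent to the slices and is given by
$$
Y_\delta|_{\Sigma_y}=V_{\delta\beta(y)},
$$
where $V_\e$ is defined by~\eqref{eq_thurston}. It is smooth, and it has no zeros because $\alpha(Y_\delta)=1$. It equals $Z$ outside the compact set $K=\bigcup_{|y|\le R}\Sigma_y$. Hence the line field spanned by $Y_\delta$ extends by $E_0$ to a smooth line field $F_\delta$ on $\PM$. The family $F_\delta$ is smooth in $\delta$, and $F_0=E_0$.

By Proposition~\ref{prop_thurston}, every leaf of $F_\delta$ in a slice $\Sigma_y$ with $|y|<R$ is a periodic orbit of $Y_\delta$ with minimal period $T_{\delta\beta(y)}$. All other leaves are fibers of $\nu$. Thus all leaves of $F_\delta$ are circles, and Proposition~\ref{prop_straight} gives periodic path geometries $E_\delta=(\Phi_\delta)_*F_\delta$ that converge to $E_0$.

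Since $d\pi(Z)$ has no zeros, there is $c>0$ such that $\|d\pi(Y_\delta)\|\ge c$ on $K$ for all small $\delta$. Therefore, if $\ell\in\Sigma_y$ and $|y|<R$, then the geodesic of $E_\delta$ tangent to $\Phi_\delta(\ell)$ has length at least
\begin{equation}\label{eq_length}
c\,T_{\delta\beta(y)}=\frac{4\pi c}{m\delta^2\beta(y)^2}.
\end{equation}
For fixed $\delta$ this tends to infinity as $|y|\to R$.

Now assume that $j$ is simple. Then $\pi|_{\Sigma_0}$ is an embedding. Embeddings of a compact manifold form an open set in the $C^1$ topology. Hence we can choose $R$ so small that $\pi|_{\Sigma_y}$ is an embedding for all $|y|<R$. Every leaf of $F_\delta$ either lies in one of these slices or is a leaf of $E_0$. In both cases $\pi$ is injective on it. Since $\pi\circ\Phi_\delta=\pi$, the path geometry $E_\delta$ is Zoll.
\end{proof}

\section{The proof of Theorem~\ref{TA}}

\begin{lemma}\label{lemma_exist}
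Under the assumptions of Theorem~\ref{TA} there is a tube in $N$.
\end{lemma}

\begin{proof}
First let $n\ge4$. Fix $p\in M$. For a unit vector $v\in T_pM$, let $c_v\colon[0,1]\to M$ be the constant speed loop that starts in the direction of $v$ and goes once around the corresponding geodesic. By tameness, $c_v$ depends continuously on $v$. The unit sphere of $T_pM$ is connected, and $c_{-v}$ is the reverse of $c_v$. Hence $[c_v]^2=1$ in $\pi_1(M,p)$.

The unit tangent bundle $SM\to M$ has simply connected fibers, so it induces an isomorphism of fundamental groups. Therefore the square of the tangent lift of $c_v$ is null-homotopic in $SM$. Projecting to $\PM$, we see that the fiber of $\nu$ has finite order in $\pi_1(\PM)$. By exactness of the sequence
$$
\pi_2(N)\stackrel{\partial}{\longrightarrow}\pi_1(S^1)\longrightarrow\pi_1(\PM),
$$
there is a class $s\in\pi_2(N)$ with $\partial s\ne0$.

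Since $\dim N\ge6$, the class $2s$ is represented by an embedded sphere. The Euler number of $\nu$ over this sphere is non-zero, and $w_2(TN)$ vanishes on it. As $w_2(TS^2)=0$, the normal bundle of the sphere has $w_2=0$. Its rank is $2n-4\ge4$, so it is trivial. Now Lemma~\ref{lemma_sphere} applies to a tubular neighborhood of the sphere.

Next let $M=S^3$, which we view as the group of unit quaternions. Every oriented great circle has the form $t\mapsto q\exp(tv)$, where $v$ is a unit imaginary quaternion. The pair $(qvq^{-1},v)$ depends only on the oriented circle, and this identifies the space of oriented great circles with $S^2\times S^2$. Reversal of orientation changes the signs of both entries. Hence, if $B\subset S^2$ is an open hemisphere, then $S^2\times B$ embeds in $N$ as an open set. For fixed $v$ the circles are the fibers of a Hopf fibration, whose Euler number is $\pm1$. Again Lemma~\ref{lemma_sphere} applies.

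For $M=\RP^3$ the space $N$ is the same and the Euler number is $\pm2$.
\end{proof}

The first part of Theorem~\ref{TA} follows from this lemma and Proposition~\ref{prop_tube}.

For the second part, let $\mu$ be the chosen measure on $\PM$. There is a smoothly embedded closed ball $B_1\subset N$ of full dimension with $\nu_*\mu(B_1)>1-\eta$. Indeed, for any Riemannian metric on $N$ the cut locus of a point has measure zero, and its complement is exhausted by such balls.

Take a tube $j$ and a small closed ball $B_0\subset j(D\times\{|y|<1\})$. By the disk theorem~\cite[Chapter~8]{H}, there is a diffeomorphism $g$ of $N$, isotopic to the identity, with $g(B_0)=B_1$. Carry out the construction of Proposition~\ref{prop_tube} for the tube $g\circ j$, with $R=1$. By~\eqref{eq_length}, the geodesics of $E_\delta$ tangent to the lines of $\Phi_\delta(\nu^{-1}(B_1))$ have length at least $4\pi c/(m\delta^2)$. For small $\delta$ this exceeds $1/\eta$. Since $\Phi_\delta\to id$ in the $C^1$ topology, we also have $\mu(\Phi_\delta(\nu^{-1}(B_1)))>1-\eta$ for small $\delta$. This completes the proof. \qed

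\section{The proof of Theorem~\ref{TB}}

By Lemma~\ref{lemma_exist} there is a tube $j$. Let $f\colon D\to N$ be its core. We will find a diffeomorphism $g$ of $N$, isotopic to the identity, such that $g\circ f$ is disjoint. Then $g\circ j$ is a simple tube, and Proposition~\ref{prop_tube} gives the theorem.

Embed $N$ in $\R^q$ and let $\rho\colon U\to N$ be the projection of a tubular neighborhood. For $a=(L,b)\in\Hom(\R^q,\R^q)\times\R^q$ put
$$
g_a(z)=\rho(z+Lz+b),\qquad f_a=g_a\circ f.
$$
Let $a$ range over an open ball $\Lambda$ centered at $0$ which is so small that every $g_a$ is a diffeomorphism of $N$. These diffeomorphisms are isotopic to $g_0=id$.

Let $\Delta\subset D\times D$ be the diagonal and let $SD$ be the unit tangent bundle of $D$. Consider the maps
\begin{align*}
G_1&\colon(D\times D\setminus\Delta)\times\Lambda\to N\times N, & G_1(x,x',a)&=(f_a(x),f_a(x')),\\
G_2&\colon SD\times\Lambda\to TN, & G_2(\xi,a)&=df_a(\xi).
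\end{align*}
Both are submersions. Indeed, $f$ is an embedding, and an affine self-map of $\R^q$ can take any prescribed values at two distinct points. It can also have any prescribed value at a point and any prescribed derivative along a non-zero vector. It remains to note that $\rho\times\rho$ and $d\rho\colon TU\to TN$ are submersions.

The two conditions of Lemma~\ref{lemma_disjoint} say that $G_1(\cdot,a)$ and $G_2(\cdot,a)$ avoid, respectively, the images of
$$
I_1=\nu\times\nu\colon\PM\times_M\PM\to N\times N\qquad\text{and}\qquad I_2=d\nu\colon\ker d\pi\to TN.
$$
Each of $I_1$ and $I_2$ maps a manifold of dimension $3n-2$ to a manifold of dimension $4n-4$. Since $G_r$ is a submersion, the fiber product $X_r$ of $G_r$ and $I_r$ is a manifold, $r=1,2$. We have
$$
\dim X_1=\dim\Lambda+6-(n-2),\qquad \dim X_2=\dim\Lambda+5-(n-2).
$$
For $n\ge9$ both dimensions are smaller than $\dim\Lambda$. Hence the projections of $X_1$ and $X_2$ to $\Lambda$ have measure zero. For any $a$ outside these projections the family $f_a$ is disjoint, and we take $g=g_a$. \qed

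\section{The proof of the Main Theorem}

First let $M=S^n$, $n\ge5$. Then $N$ is the Grassmannian of $2$-planes in $\R^{n+1}$. We will construct a disjoint family of great circles over $S^2\times\R^2$ that has non-zero Euler number and trivial normal bundle in $N$.

View $S^5\subset S^n$ as the unit sphere of $\R^3\times\R^3$, and consider its open subset
$$
\Omega=\{(a,b)\in S^5: a\times b\ne0\}.
$$
For $(a,b)\in\Omega$ put $w=a\times b/|a\times b|$. Rotating both $a$ and $b$ about $w$ does not change $a\times b$. Hence the formula
\begin{equation}\label{eq_action}
t\cdot(a,b)=\cos t\,(a,b)+\sin t\,(w\times a,w\times b)
\end{equation}
defines a free circle action on $\Omega$. Since $a$ and $b$ are orthogonal to $w$, the vector $(w\times a,w\times b)$ has length one and is orthogonal to $(a,b)$. Thus every orbit of~\eqref{eq_action} is a great circle.

Let $W=\Omega/S^1$. Regard $(a,b)$ as a $3\times2$ matrix of rank $2$. By the polar decomposition it can be written uniquely as $(e_1,e_2)P$, where $(e_1,e_2)$ is an orthonormal pair and $P$ is a positive definite symmetric $2\times2$ matrix with $\operatorname{tr}P^2=1$. These matrices $P$ form an open $2$-disk. The action~\eqref{eq_action} fixes $P$ and rotates $(e_1,e_2)$ about $w=e_1\times e_2$. Hence $W\cong S^2\times\R^2$, and $\Omega\to W$ is the product of $\R^2$ with the oriented orthonormal frame bundle of $S^2$. Its Euler number is $\pm2$.

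Let $f\colon W\to N$ send an orbit to the corresponding great circle. Then $f^*\PM$ is identified with $\Omega$, and $\ev_f$ becomes the inclusion $\Omega\subset S^n$. So $f$ is disjoint. By Lemma~\ref{lemma_disjoint} it is an injective immersion. We replace the factor $\R^2$ by a bounded open disk, after which $f$ is an embedding and we still have $W\cong S^2\times\R^2$.

\begin{lemma}
The normal bundle of $f(W)$ in $N$ is trivial.
\end{lemma}

\begin{proof}
The normal bundle has rank $2n-6\ge4$. The manifold $W$ deformation retracts to $S^2$, and $w_2(TW)=0$. By Section~\ref{section_bundles} it is therefore enough to show that $w_2(f^*TN)=0$.

Let $\gamma$ be the pullback by $f$ of the tautological plane bundle. Its unit circle bundle is $\Omega$, so $\gamma$ can be viewed as a complex line bundle with Euler number $\pm2$. Since $f^*TN\cong\Hom_\R(\gamma,\gamma^\perp)$, we have
$$
f^*TN\oplus\Hom_\R(\gamma,\gamma)\cong\Hom_\R(\gamma,\R^{n+1})\cong\gamma^{\oplus(n+1)}.
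$$
Splitting real linear maps into complex linear and antilinear parts shows that $\Hom_\R(\gamma,\gamma)$ is the sum of a trivial plane bundle and $\gamma\otimes_{\mathbb C}\gamma$. All these plane bundles have even Euler numbers. Hence $w_2(f^*TN)=0$.
\end{proof}

By the lemma, $f$ extends to an open embedding $S^2\times\R^2\times\R^{2n-6}\to N$. Since $2n-6=k-1$, Lemma~\ref{lemma_sphere} gives a simple tube. Proposition~\ref{prop_tube} now proves the Main Theorem for $S^n$.

For $M=\RP^n$ the space $N$ is the same, and we use the same open embedding. The antipodal map of $\Omega$ is the element $t=\pi$ of the action~\eqref{eq_action}. Hence $f^*\PM$ is now $\Omega/\{\pm1\}$, which has Euler number $\pm4$, and $\ev_f$ is its inclusion in $\RP^n$. So $f$ is again disjoint, and we conclude in the same way. \qed

\begin{rmk}
A simple tube gives an embedding of the closed $4$-manifold $Q_m\times S^1$ in $M$. There is no such embedding in $S^n$ or $\RP^n$ for $n\le4$. Thus the Main Theorem has the best range that this construction can give, and Zoll examples on $S^3$ or $S^4$ would need a different one.
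\end{rmk}

\begin{thebibliography}{McK}

\bibitem[B]{B} A. L. Besse, {\it Manifolds all of whose geodesics are closed.} Ergebnisse der Mathematik und ihrer Grenzgebiete 93, Springer, 1978.

\bibitem[C]{C} R. Cardona, {\it The periodic orbit conjecture for steady Euler flows.} Qual. Theory Dyn. Syst. 20 (2021).

\bibitem[EMS]{EMS} R. Edwards, K. Millett, D. Sullivan, {\it Foliations with all leaves compact.} Topology 16 (1977), 13--32.

\bibitem[E1]{E1} D. B. A. Epstein, {\it Periodic flows on three-manifolds.} Ann. of Math. (2) 95 (1972), 66--82.

\bibitem[E2]{E2} D. B. A. Epstein, {\it Foliations with all leaves compact.} Ann. Inst. Fourier (Grenoble) 26 (1976), 265--282.

\bibitem[EV]{EV} D. B. A. Epstein, E. Vogt, {\it A counterexample to the periodic orbit conjecture in codimension 3.} Ann. of Math. (2) 108 (1978), 539--552.

\bibitem[H]{H} M. W. Hirsch, {\it Differential topology.} Graduate Texts in Mathematics 33, Springer, 1976.

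\bibitem[LM]{LM} C. LeBrun, L. J. Mason, {\it Zoll manifolds and complex surfaces.} J. Differential Geom. 61 (2002), 453--535.

\bibitem[McK]{McK} B. McKay, {\it Complete projective connections.} arXiv:math/0504082.

\bibitem[MS]{MS} P. Mounoud, S. Suhr, {\it Pseudo-Riemannian geodesic foliations by circles.} Math. Z. 274 (2013), 225--238.

\bibitem[S]{S} D. Sullivan, {\it A counterexample to the periodic orbit conjecture.} Inst. Hautes \'Etudes Sci. Publ. Math. 46 (1976), 5--14.

\bibitem[W]{W} A. W. Wadsley, {\it Geodesic foliations by circles.} J. Differential Geom. 10 (1975), 541--549.

\end{thebibliography}
\end{document}
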